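# The Békollé–Bonami theorem on convex domains with C¹ boundary, and its converse

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ and $K$ be the Bergman projection and kernel of a bounded domain $\Omega\subset\mathbb C^n$. A *weight* is a measurable function with $0<w<\infty$ a.e. For $1<p<\infty$ put $\sigma=w^{1-p'}$. Let $\|P\|_{p,w}$ be the $L^p(w)$ operator norm of $P$ on $L^2\cap L^p(w)$, and let $\|P\|_p=\|P\|_{p,1}$. By duality, $\|P\|_{p,w}=\|P\|_{p',\sigma}$. Write $\langle f\rangle_T$ for a Lebesgue average, and for a family $\mathcal G$ of sets put
$$[w]_{p,\mathcal G}=\sup_{T\in\mathcal G}\langle w\rangle_T\langle\sigma\rangle_T^{p-1}.$$

Gan, Hu and Khan [GHK] proved that on a $C^\infty$ convex domain of finite type,
$$\|P\|_{p,w}\lesssim[w]_{p,\mathcal G}^{\max(1,1/(p-1))},\tag{1}$$
where $\mathcal G$ is a finite union of systems of dyadic tents.

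### Previous results

- Huo, Wagner and Wick [HWW1, HWW2] independently obtained (1), in a slightly refined form. They also covered smooth strongly pseudoconvex domains, and smooth finite type domains that are decoupled or lie in $\mathbb C^2$. They proved necessity of the weight condition, with lower exponent $1/(2p)$ for small tents, on strongly pseudoconvex domains. For convex domains their necessity result assumes a pointwise lower bound for $K$.
- Chen, Nieraeth, Stockdale and Wagner [CNSW] proved quantitative weak-type bounds on the same smooth domains.
- With low boundary regularity and $n\ge2$, the general results I know require strong pseudoconvexity. They give unweighted bounds for $C^2$ boundaries [LS] and sufficiency of the weight condition for $C^4$ boundaries [WW, SW]. For planar domains see [GW].
- On smooth strongly pseudoconvex domains $\|P\|_p\approx pp'$ [Č]. On the bidisc $P$ is not of weak type $(1,1)$ [HW].

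### New results

Let $\Omega\ni0$ be bounded and convex, with Minkowski functional $\mu$. Put
$$\rho=1-\mu,\qquad m(z,v)=\max_{|\lambda|\le1}\mu(z+\lambda v)-\mu(z).$$
Call $\Omega$ **doubling** if there is $A_0$ with $m(z,2v)\le A_0\,m(z,v)$ for all $z,v\in\mathbb C^n$. By homogeneity it suffices to take $z\in\partial\Omega$.

For $C^\infty$ domains, doubling is equivalent to finite type (Lemma 1). Every bounded convex domain with Gromov hyperbolic Kobayashi distance is doubling (remark after Lemma 5).

Define
$$B(z,t)=\{\zeta:m(z,\zeta-z)<t\},\qquad \Delta(z,\zeta)=\rho(\zeta)+m(\zeta,z-\zeta),$$
and $V(z,\zeta)=|B(\zeta,\Delta(z,\zeta))|$. A *tent* is a set $\Omega\cap B(\xi,t)$ with $\xi\in\partial\Omega$ and $t>0$. Let $[w]_p$ be the characteristic over all tents. On smooth domains of finite type, $B(\xi,t)$ is comparable to McNeal's polydisc [M2], so $[w]_p$ is comparable to the characteristic in (1).

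A $C^1$ boundary is *Dini-smooth* if its normal has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. This includes $C^{1,\alpha}$ for every $\alpha>0$.

**Theorem A.** *Let $\Omega$ be a bounded doubling convex domain, and let $1<p<\infty$.*

1. *If $\partial\Omega$ is $C^1$, then $P$ is bounded on $L^p(w)$ if and only if $[w]_p<\infty$.*
2. *If $\partial\Omega$ is Dini-smooth, then $|K|\lesssim1/V$, $P$ is of weak type $(1,1)$, and*
$$[w]_p^{1/(2p)}\lesssim\|P\|_{p,w}\lesssim[w]_p^{\max(1,1/(p-1))}.$$
3. *The upper exponent is optimal on every such domain, for every $p$. The lower exponent is optimal on some smooth strongly convex domain in $\mathbb C^3$.*

Call $\mathcal G$ a *dyadic basis* if it is a finite union of countable families of subsets of $\Omega$ of positive measure, in each of which any two sets are disjoint or nested.

**Theorem B.** *Let $\Omega$ be any bounded convex domain. Put $j=1$ if it is doubling and $j=2$ otherwise. Then $\|P\|_p\ge c_np^j$ for all $p\ge2$. If $\|P\|_{q,w}\le C[w]_{q,\mathcal G}^\tau$ for all $w$, with $\tau\geq0$, $1<q<\infty$ and $\mathcal G$ a dyadic basis, then $\tau\ge j\max(1,1/(q-1))$.*

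**Corollary.** *For a bounded Dini-smooth convex domain, the following are equivalent:*

- *(a) it is doubling;*
- *(b) estimate (1) holds for some $p$ and some dyadic basis;*
- *(c) $P$ is of weak type $(1,1)$.*

*For a $C^\infty$ convex domain, each is equivalent to finite type.*

Convexity cannot be weakened to pseudoconvexity, even for $w=1$.

**Theorem C.** *The domain $\{|z_1|^2+|z_2|^8+|z_2|^4|z_3|^2+|z_3|^8<1\}$ is bounded, pseudoconvex, real-analytic and of finite type. Its Bergman projection is unbounded on $L^p$ for every $p\in(1,\infty)\setminus\{2\}$.*

Thus (1) extends from $C^\infty$ to Dini-smooth boundaries, and its qualitative form extends to $C^1$ boundaries. To my knowledge, the necessity in Theorem A, the Corollary and Theorem C are new even for $C^\infty$ domains. I do not claim the quantitative bounds for boundaries that are merely $C^1$. No previously known Bergman kernel estimate is used.

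Implicit constants may depend on $\Omega$ and $p$, except where growth in $p$ is being tracked.

## 2. Geometry

### Arbitrary bounded convex domains

The function $m$ is Lipschitz, is convex in $v$, and satisfies
$$|\mu(z+v)-\mu(z)|\le m(z,v)\lesssim|v|.$$
For $a\in\Omega$, the balanced convex set $D(a)=\{v:m(a,v)<\rho(a)\}$ is the unit ball of the norm
$$|v|_a=\sup_\ell\frac{|\ell'(v)|}{\operatorname{Re}\ell(a)}\lesssim\frac{|v|}{\rho(a)}.\tag{2}$$
Here $\ell$ runs over complex affine functions with $\operatorname{Re}\ell>0$ on $\Omega$. The function $\rho$ is an infimum of such $\operatorname{Re}\ell$. Hence, for $z\in\Omega$ and $s=|z-a|_a$,
$$|\rho(z)-\rho(a)|\le s\rho(a),\qquad(1-s)|v|_z\le|v|_a\le(1+s)|v|_z.\tag{3}$$
Put $D_s(a)=a+sD(a)$. Holomorphic functions have the mean value property on $D_s(a)$ for $s\le1$.

Among complex linear $l$ with $\operatorname{Re}l(z-a)\le1$ on $\Omega$, choose $l_1,\dots,l_n$ with maximal $|\det|$. By Cramer's rule, every such $l$ equals $\sum c_il_i$ with $|c_i|\le1$. So the coordinates $x=x_a(z)=(l_i(z-a))_i$ satisfy
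$$\max|x_i|\le|z-a|_a\le\sum|x_i|,\qquad\operatorname{Re}x_i\le1\ \text{on }\Omega,\qquad dz\approx|D(a)|\,dx.$$
Let $r_0=1/(4n)$ and $\mathbb B=\{|x|\le r_0\}$, and let $\mathbb B_a\subset\Omega$ be the corresponding ellipsoid.

Put $X(z)=1+|z-a|_a$ and $h=h_{a,k}=\prod(1-x_i/2)^{-k}$, where $k\ge3$. Since $|1-x_i/2|\approx1+|x_i|$ on $\Omega$,
$$h(a)=1,\quad X^{-nk}\lesssim|h|\lesssim X^{-k},\quad\|h\|_p\le C_{n,k}|D(a)|^{1/p},\quad|\nabla h|\lesssim\frac{|h|}{\rho(a)}.\tag{4}$$

### Doubling domains

Assume, through Section 6, that $\Omega$ is doubling. Put $\gamma=1/\log_2A_0$. Convexity gives $2\mu(z+v+u)\le\mu(z+2v)+\mu(z+2u)$, and therefore
$$m(z,u+v)+m(z+v,u)\lesssim m(z,u)+m(z,v).\tag{5}$$
So $d(z,\zeta)=m(z,\zeta-z)$ is symmetric up to constants and satisfies a quasi-triangle inequality. For $s\ge1$,
$$s\,m(z,v)\le m(z,sv)\le A_0s^{1/\gamma}m(z,v),\qquad s^{2n\gamma}\lesssim\frac{|B(z,st)|}{|B(z,t)|}\le s^{2n}.\tag{6}$$

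For $z\in\overline\Omega$ we have $m(z,v)\ge c|v|-C$. By (6), $m(z,v)\gtrsim|v|^{1/\gamma}$ for bounded $v$. In particular $\operatorname{diam}D(a)\to0$ as $\rho(a)\to0$.

On $\Omega\times\Omega$ the functions $\Delta$ and $V$ are bounded and symmetric up to constants. They change by bounded factors when a variable $z$ moves within $D_{1/2}(z)$. Moreover
$$\Delta(z,\zeta)\ge\max(\rho(z),\rho(\zeta)),\qquad|D(\zeta)|\le V(z,\zeta)\lesssim V(z,\xi)+V(\xi,\zeta).\tag{7}$$

For a tent $T=\Omega\cap B(\xi,t)$, take $a=(1-c\min(t,1))\xi$ with $c$ small. Then $D_1(a)\subset T$, and
$$|T|\approx|D(a)|,\qquad X\lesssim1\ \text{on }T.\tag{8}$$

**Lemma 1.** *A bounded $C^\infty$ convex domain is doubling if and only if it has finite type.*

*Proof.* By [M1], the type of a convex domain is its maximal order of contact with complex lines. Doubling bounds this order by $1/\gamma$.

Conversely, let the order be at most $M$. For $\xi\in\partial\Omega$ and $|v|=1$ put $g(\lambda)=\mu(\xi+\lambda v)-1$. By convexity, $m(\xi,sv)=\max_{|\lambda|\le s}|g|$. Let $a_k$ be the norm of the degree $k$ Taylor term of $g$. By compactness, $\sum_{k\le M}a_k\gtrsim1$. Taylor's theorem and equivalence of norms on polynomials give $m(\xi,sv)\approx\sum_{k=1}^Ma_ks^k$ for $s\le s_0$, uniformly in $\xi,v$. For $s\ge s_0/2$, convexity gives $m(\xi,sv)\approx s$. ∎

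The domains $r=\sum_{i=1}^{2n}|y_i|^{q_i}<1$, in real coordinates $y_i$ and with real $q_i>1$, are examples with $C^{1,\alpha}$ boundary that need not be $C^2$. They are doubling because, for $\xi\in\partial\Omega$ and bounded $v$,
$$m(\xi,v)\approx|\partial r(\xi)v|+\sum_i s_i^2(|y_i(\xi)|+s_i)^{q_i-2},\qquad s_i=\max_{|\lambda|\le1}|y_i(\lambda v)|.$$

## 3. The model operator

Put $Sf(z)=\int_\Omega|f(\zeta)|V(z,\zeta)^{-1}d\zeta$.

**Lemma 2.** *The operator $S$ is of weak type $(1,1)$, and $\|S\|_{p,w}\lesssim[w]_p^{\max(1,1/(p-1))}$. For $\varphi\ge0$,*
$$\|S(\varphi\circ\rho)\|_\infty\lesssim\int_0^1\varphi(s)\frac{ds}s.\tag{9}$$

*Proof.* We use the standard dyadic argument, as in [GHK, HWW2]. By (5) and (6), $\partial\Omega$ with the symmetrized $d$ is a geometrically doubling quasi-metric space. By [HK], such a space has finitely many dyadic systems with the following properties, for some $\theta\in(0,1)$:

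- cubes of generation $k$ lie between concentric balls of radii $\approx\theta^k$;
- each ball of radius $t$ lies in a cube of one of the systems with $\theta^k\approx t$.

To a cube $I$ of generation $k\ge1$ attach the box $T=\{(1-s)\xi:\xi\in I,\ 0<s<\theta^k\}$. Add $T=\Omega$ as generation $0$. This gives nested families $\mathcal T_i$. In each family the sets $E_T=T\cap\{\rho\ge\theta^{k+1}\}$ partition $\Omega$, and $|E_T|\approx|T|$ by polar coordinates.

We have $d(\xi,(1-s)\xi)\lesssim s$ and $\rho(z)\le d(\xi,z)$ for $\xi\in\partial\Omega$. So every tent lies in a box of comparable volume, and conversely. Any $z,\zeta$ lie in a tent of volume $\lesssim V(z,\zeta)$. Hence
$$Sf\lesssim\sum_i\mathcal A_i|f|,\qquad\mathcal A_if=\sum_{T\in\mathcal T_i}\langle f\rangle_T1_T.$$
Polar coordinates give $\langle\varphi\circ\rho\rangle_T\lesssim\theta^{-k}\int_0^{\theta^k}\varphi$. Summing over $k$ proves (9).

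Let $p\ge2$. Since $|E_T|\le w(E_T)^{1/p}\sigma(E_T)^{1/p'}$,
$$\frac{\sigma(T)w(T)}{|T|}\lesssim[w]_p|E_T|^{p-1}\sigma(E_T)^{2-p}\le[w]_p\,\sigma(E_T)^{1/p}w(E_T)^{1/p'}.$$
For $f,g\ge0$, Hölder's inequality now gives
$$\int\mathcal A_i(f\sigma)gw\lesssim[w]_p\|M^\sigma f\|_{L^p(\sigma)}\|M^wg\|_{L^{p'}(w)}.$$
Here $M^\sigma,M^w$ are the weighted maximal operators of $\mathcal T_i$, whose norms are at most $p'$ and $p$. This proves the weighted bound for $p\ge2$. Duality gives it for $p<2$.

For the weak bound, replace $f\ge0$ by its averages on the sets $E_T$. This does not change $\mathcal A_if$. We may assume $\lambda>\langle f\rangle_\Omega$. The maximal boxes with $\langle f\rangle_T>\lambda$ have total measure at most $\|f\|_1/\lambda$. Averaging $f$ on them produces $g\lesssim\lambda$ with $\|g\|_1=\|f\|_1$ and $\mathcal A_ig=\mathcal A_if$ outside them. Apply the $L^2$ bound to $g$. ∎

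## 4. The Bergman kernel for a high power of ρ

Write $|\bar\partial u|_z$ for the norm dual to $|\cdot|_z$, and $A^2(W)$ for the holomorphic functions in $L^2(W)$.

We use Hörmander's theorem [H] in the following form. Suppose $\varphi$ is plurisubharmonic on a pseudoconvex domain and $i\partial\bar\partial\varphi\ge\Theta$, where $\Theta$ is a continuous Hermitian metric. Then each $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int|\alpha|_\Theta^2e^{-\varphi}<\infty$ equals $\bar\partial v$ for some $v$ with $\int|v|^2e^{-\varphi}\le C\int|\alpha|_\Theta^2e^{-\varphi}$.

**Lemma 3.** *Given $L,\varepsilon>0$, there is an integer $N\geq1$ with the following property. Let $\psi$ be continuous on $\Omega$, with $|\psi-\psi(a)|\le L$ on every $D_{1/2}(a)$, and let $W=\rho^{2N}e^\psi$. Then every locally Lipschitz $u\in L^2(W)$ satisfies*
$$\operatorname{dist}(u,A^2(W))^2\le\varepsilon\int|\bar\partial u|_z^2\,W.$$

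*Proof.* In the spirit of Catlin's weights, we find a function with large Levi form at bounded distance from $-\log W$.

In the coordinates $x_a$, the functions $g_a=-\log(\rho/\rho(a))$ are convex and uniformly bounded on $2\mathbb B$. So they are uniformly Lipschitz on $\mathbb B$. Choose a real linear $l_a\le g_a$, which is possible since $g_a(0)=0$.

*Claim.* For each $M$ there is $N$ such that, for every $a$, some homogeneous holomorphic quadratic polynomial $q_a$ satisfies
$$2M(|x|^2-\operatorname{Re}q_a)\le2N(g_a-l_a)+1\quad\text{on }\mathbb B.\tag{10}$$

Suppose that for each $N$ this fails at a point $a_N$. Along a subsequence, $g_{a_N}\to g$ and $l_{a_N}\to l$ uniformly on $\mathbb B$. The set $\Gamma=\{g=l\}$ is compact and convex, and contains $0$.

The set $\Gamma$ contains no complex affine disc. On such a disc $e^{-l}=e^{-g}$ would be concave, so $l$ and $g$ would be constant. But by (3) and (6), $\rho/\rho(a)$ oscillates by $\gtrsim s^{1/\gamma}$ on every disc of radius $s$ in $\mathbb B$, uniformly in $a$.

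So the real span of $\Gamma$ contains no complex line. An orthonormal real basis of it is therefore complex linearly independent. Extend it to a complex basis, and let $q$ be the sum of the squares of the coordinates. Then $q=|x|^2$ on $\Gamma$.

With this $q$, the left side of (10) is at most $1$ in a neighbourhood of $\Gamma$. Outside that neighbourhood, $g_{a_N}-l_{a_N}\ge c>0$ for large $N$. So (10) holds at $a_N$ for large $N$, a contradiction. The claim follows.

Let $\Phi=-\log W$, and on $\mathbb B_a$ define
$$\Phi_a=\Phi(a)+2Nl_a+M(|x|^2-2\operatorname{Re}q_a).$$
Then $\Phi_a(a)=\Phi(a)$, and (10) gives $\Phi_a\le\Phi+L+1-M|x|^2$. Hence $\varphi(z)=\sup\{\Phi_a(z):z\in\mathbb B_a\}$ satisfies
$$\Phi\le\varphi\le\Phi+L+1.$$

Take $Mr_0^2>4(L+1)$. Then only those $a$ with $|x_a(z)|\le r_0/2$ matter in the supremum. By (3), near any $z_0$ the function $\varphi$ is thus the supremum of the fixed family $\{\Phi_a:|x_a(z_0)|\le3r_0/4\}$, whose members are defined on a common neighbourhood of $z_0$. Their Levi forms are $M|dx_a(v)|^2\ge c_nM|v|_z^2$.

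Fix a continuous Hermitian metric with $\Theta_z(v)\approx|v|_z^2$, by a partition of unity. The upper regularization $\varphi^*$ obeys the same bounds as $\varphi$, and $i\partial\bar\partial\varphi^*\ge cM\Theta$. Hörmander's theorem with $\alpha=\bar\partial u$ gives the assertion with constant $Ce^{L+1}/M$. Take $M$ large. ∎

**Lemma 4.** *There is $N=N(\Omega)$ with the following property. Let $\beta$ be bounded and continuous, with $|\beta-\beta(a)|\le1$ on every $D_{1/2}(a)$. Then the reproducing kernel $H$ of $A^2(W)$, $W=\rho^{2N}e^\beta$, satisfies*
$$|H(z,\zeta)|\le C_\beta\frac{(\rho(z)\rho(\zeta))^{1-N}}{\Delta(z,\zeta)^2\,V(z,\zeta)}.$$

*Proof.* We twist the weight, as in [De, BC]. Fix $\zeta$ and put
$$G(z)=\frac{\Delta(z,\zeta)^2}{\rho(z)\rho(\zeta)}\ge1=G(\zeta).$$
The function $\Delta(\cdot,\zeta)$ is convex, and it is $\lesssim\Delta(z,\zeta)$ on $D_1(z)$. With (3), this gives $|d\log G(v)|\lesssim|v|_z$ a.e.

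Let $\psi=(2n+2)\log\min(G,k)$ with $k\geq1$. Both $|\bar\partial\psi|_z$ and the oscillation of $\psi$ on each $D_{1/2}(a)$ are bounded by some $L_0$ independent of $\zeta$ and $k$. Take $N$ from Lemma 3 with $L=L_0+1$ and $\varepsilon=1/(2L_0^2)$.

Work in $L^2(We^{-\psi})$, and let $u=e^\psi H(\cdot,\zeta)$. The inner product of a holomorphic $f$ with $u$ is $f(\zeta)$. So the projection of $u$ onto $A^2(We^{-\psi})$ is the reproducing kernel of that space at $\zeta$. By the mean value inequality, its squared norm is $\lesssim\rho(\zeta)^{-2N}/|D(\zeta)|$.

By Lemma 3, the orthogonal part of $u$ has squared norm at most $\frac12\|u\|^2$. Absorb it and let $k\to\infty$:
$$\int|H(\cdot,\zeta)|^2G^{2n+2}W\lesssim\frac{\rho(\zeta)^{-2N}}{|D(\zeta)|}.$$
The mean value inequality on $D_{1/2}(z)$ yields
$$|H(z,\zeta)|^2\lesssim\frac{(\rho(z)\rho(\zeta))^{-2N}G^{-2n-2}}{|D(z)||D(\zeta)|}.$$
Finally, $|D(z)||D(\zeta)|\gtrsim G^{-2n}V^2$ by (6). ∎

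## 5. The upper bounds in Theorem A

Let $\partial\Omega$ be $C^1$. Let $\omega(t)\ge t$ be a concave increasing modulus of continuity for $\nabla\mu$ on $\{1/2\le\mu\le2\}$. Choose it Dini if $\partial\Omega$ is Dini-smooth.

**Step 1: integration by parts.** Put $Z=\sum z_i\partial_{z_i}$, $R=Z+n$ and $\kappa=Z\mu$. By Euler's identity, $\operatorname{Re}\kappa=\mu/2$.

Let $b_0$ be $1/\kappa$ times a smooth cutoff supported in $\{1/2<\mu<2\}$ and equal to $1$ near $\partial\Omega$. Let $b(z)$ be the mollification of $b_0$ at scale $\rho(z)$, evaluated at $z$. Then $b$ is bounded and locally Lipschitz, and
$$|b\kappa-1|+\rho|\nabla b|\lesssim\omega(\rho).$$
Put $\Psi_{jk}=b^j\bar b^k\rho^{j+k}/(j+k)!$. Both $-Z\Psi_{j+1,k}$ and $-\bar Z\Psi_{j,k+1}$ equal $\Psi_{jk}+O(\omega(\rho)\rho^{j+k})$.

If $f,g$ are holomorphic near $\overline\Omega$, and $\Psi$ is Lipschitz and vanishes on $\partial\Omega$, then
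$$\int Rf\,\bar g\,\Psi=-\int f\bar g\,Z\Psi,\qquad\int f\,\overline{Rg}\,\Psi=-\int f\bar g\,\bar Z\Psi.\tag{11}$$
Such $f,g$ are dense in $A^2$, by dilation. Taking $\Psi=b\rho$ gives a version of Bell's operator [B]. For $h$ holomorphic near $\overline\Omega$, the function $h^\sharp=h+b\rho Rh+hZ(b\rho)$ satisfies
$$Ph^\sharp=h,\qquad|h^\sharp|\lesssim\rho|Rh|+\omega(\rho)|h|.\tag{12}$$

**Step 2: comparison of inner products.** Take $N$ from Lemma 4. Choose $\beta_0\in C(\overline\Omega)$ with $e^{\beta_0}=|\kappa|^{-2N}/(2N)!$ near $\partial\Omega$, and put
$$\beta=\beta_0\min\{1,(\epsilon\log(1/\rho)-1)_+\}.$$
For small $\epsilon$, Lemma 4 applies to $\beta$, by (3) and because $\operatorname{diam}D(a)\to0$. Also $W=\rho^{2N}e^\beta=\Psi_{NN}+O(\omega(\rho)\rho^{2N})$.

Put $\tilde f(z)=\langle|f|\rangle_{D_{1/4}(z)}$. For holomorphic $f$, Cauchy's estimates and (2) give $\rho^j|R^jf|\lesssim\tilde f$ for $j\le N$. By (3) and Fubini, $\|\tilde f\|_2\lesssim\|f\|_2$. Likewise $\int F\tilde f\lesssim\int F|f|$ whenever $F>0$ changes by a bounded factor on each $D_{1/2}(a)$.

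Applying (11) $2N$ times, and then density, we obtain
$$\Big|\int R^Nf\,\overline{R^Ng}\,W-\langle f,g\rangle\Big|\lesssim\int\omega(\rho)\tilde f\tilde g\qquad(f,g\in A^2).\tag{13}$$

**Step 3: a parametrix.** Let $d\nu(s)=s^{N-1}e^{-ns}ds/(N-1)!$ on $(0,\infty)$. The inverse of $R^N$ on holomorphic functions is $f\mapsto\int f(e^{-s}\,\cdot)\,d\nu(s)$, as one checks on Taylor series at $0$. Define
$$Q_\zeta(z)=\iint H(e^{-s}z,e^{-t}\zeta)\,d\nu(s)\,d\nu(t).$$

Write $s'=1-e^{-s}$, $t'=1-e^{-t}$ and $\Delta=\Delta(z,\zeta)$. We have $\rho(e^{-s}z)\ge s'$ and $\rho(e^{-t}\zeta)\ge t'$. Since $\Delta(\cdot,\cdot)$ is Lipschitz, (7) gives $\Delta(e^{-s}z,e^{-t}\zeta)\approx\Delta+s'+t'$. By (5), $V(e^{-s}z,e^{-t}\zeta)\approx|B(\zeta,\Delta+s'+t')|$. Lemma 4 and (6) now give
$$|Q_\zeta(z)|\lesssim\frac1{V(z,\zeta)}\iint\frac{\Delta^{2n\gamma}\,((1+s)(1+t))^{N-1}e^{-n(s+t)}}{(\Delta+s'+t')^{2+2n\gamma}}\,ds\,dt\lesssim\frac1{V(z,\zeta)}.\tag{14}$$

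In particular $Q_\zeta\in A^2$. Moreover $R^NQ_\zeta=\int H(\cdot,e^{-t}\zeta)\,d\nu(t)$, and this integral converges in $A^2(W)$. Hence $\int R^Nf\,\overline{R^NQ_\zeta}\,W=f(\zeta)$ for $f\in A^2$. By (13) and (14),
$$|f(z)|\le|\langle f,Q_z\rangle|+C_1S(\omega(\rho)f)(z)\qquad(f\in A^2).\tag{15}$$

**Step 4: absorption.** Put $\Omega_\eta=\{\rho\ge\eta\}$ and $S_\eta f=C_1S(\omega(\rho)1_{\{\rho<\eta\}}f)$. For small $\eta$, Lemma 2 gives $\|S_\eta\|_{L^2\to L^2}\le\frac12$. Iterating (15), we get for every $f\in A^2$
$$|f|\le\sum_{k\ge0}S_\eta^kF\ \text{ a.e.},\qquad F(z)=|\langle f,Q_z\rangle|+C_\eta\int_{\Omega_\eta}|f|.\tag{16}$$
For $f=K_\zeta=K(\cdot,\zeta)$ we have $|\langle f,Q_z\rangle|\lesssim1/V(z,\zeta)$. If also $\zeta\in\Omega_\eta$, then $F$ is bounded, uniformly in $\zeta$.

*The $C^1$ case.* Let $[w]_p<\infty$. Choose $\eta$, depending on $w$, so that $S_\eta$ also has norm at most $\frac12$ on $L^p(w)$ and $L^{p'}(\sigma)$. Both $w$ and $\sigma$ are integrable, because $\Omega$ is a tent. So (16) gives $\sup_{\zeta\in\Omega_\eta}\|K_\zeta\|_{L^{p'}(\sigma)}<\infty$.

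For $g\in L^2\cap L^p(w)$ and $f=Pg$, we have $\langle f,Q_z\rangle=\langle g,Q_z\rangle$. Therefore $F\le C(Sg+\|g\|_{L^p(w)})$. By (16) and Lemma 2, $P$ is bounded on $L^p(w)$.

*The Dini case.* By (7),
$$\frac1{V(z,\xi)V(\xi,\zeta)}\lesssim\frac1{V(z,\zeta)}\Big(\frac1{V(z,\xi)}+\frac1{V(\xi,\zeta)}\Big).$$
By (9), we can thus fix $\eta=\eta(\Omega)$ such that $S_\eta1\le\frac12$ and $S_\eta(1/V(\cdot,\zeta))\le1/(2V(\cdot,\zeta))$ for all $\zeta$.

Now (16) shows that $K$ is bounded on $\Omega\times\Omega_\eta$, and hence on $\Omega_\eta\times\Omega$. So for $f=K_\zeta$ with arbitrary $\zeta$, we have $F\lesssim1/V(\cdot,\zeta)$. A second use of (16) gives $|K|\lesssim1/V$. Lemma 2 then gives the upper bound and the weak type assertion in Theorem A(2). ∎

## 6. Necessity of the weight condition

Suppose $\mathcal N=\|P\|_{p,w}<\infty$. Fix a tent $T$, take $a$ as in (8), and put $t=\rho(a)$. By (3), (4) and (12), the function $h=h_{a,k}$ satisfies
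$$|h|\gtrsim1\ \text{on }T,\qquad|h^\sharp|\lesssim(\rho/t+\omega(\rho))|h|,\qquad\rho/t\le X.\tag{17}$$

### The Dini case

Take $k=3$. Then $|h^\sharp|\lesssim X^{-1}\varphi(\rho)$, where $\varphi(s)=\min(s/t,t/s)+\omega(s)$. So for $z\in T$,
$$1\lesssim\int|K(z,\zeta)|X(\zeta)^{-1}\varphi(\rho(\zeta))\,d\zeta.$$
By (9), the regions $\{X>\Lambda\}$ and $\{\rho<t/\Lambda\}$ contribute $O\big(\Lambda^{-1}+\int_0^{1/\Lambda}\omega(s)\,ds/s\big)$. Fix $\Lambda=\Lambda(\Omega)$ large. Then $\int_U|K(z,\zeta)|\,d\zeta\gtrsim1$, where
$$U=\{X\le\Lambda,\ \rho\ge t/\Lambda\}$$
is convex and contains $a$.

Regard $F=|D(a)|K(\cdot,z)$ as a function of $x=x_a$. Then $\sup_U|F|\gtrsim1$. By (5) and (6), $D(\zeta)\supset cD(a)$ for $\zeta\in U$. Since $|K(\zeta,z)|\lesssim1/|D(\zeta)|$, the function $F$ is uniformly bounded on a neighbourhood of $U\cup\mathbb B$ of fixed radius.

Let $\mathcal F$ be the closure in $C(\mathbb B)$ of all these $F$, as $T$ and $z\in T$ vary. It is compact by Montel's theorem.

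Moreover $0\notin\mathcal F$. Otherwise take $F_i\to0$ on $\mathbb B$ and points $y_i\in U_i$ with $|F_i(y_i)|\gtrsim1$ and $y_i\to y$. The $F_i$ are eventually uniformly bounded on a fixed neighbourhood of the segment $[0,y]$. By Vitali's theorem they tend to $0$ locally uniformly there, a contradiction.

It follows that there are $J$ and $c>0$ such that
$$\sum_{|\alpha|\le J}\Big|\int_E\bar Fx^\alpha dx\Big|\ge c\quad\text{whenever }F\in\mathcal F,\ E\subset\mathbb B,\ |E|\ge\tfrac12|\mathbb B|.\tag{18}$$
If not, take counterexamples with $J\to\infty$ and $c\to0$. Pass to a uniform limit $F\in\mathcal F$ and a weak-$*$ limit $g\ge0$ of the indicator functions, with $\int g>0$. Then $\int\bar Fx^\alpha g=0$ for all $\alpha$. Polynomial approximation gives $\int|F|^2g=0$. This is impossible, since $F\ne0$ a.e.

For $E\subset\mathbb B_a$ of at least half measure, (18) says that $\sum_{|\alpha|\le J}|P(x^\alpha1_E)|\gtrsim1$ on $T$. Let $\lambda$ be a median of $w$ on $\mathbb B_a$. Use $E=\mathbb B_a\cap\{w\le\lambda\}$ in $L^p(w)$, and $E=\mathbb B_a\cap\{w\ge\lambda\}$ in $L^{p'}(\sigma)$. This gives
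$$\langle w\rangle_T\lesssim\mathcal N^p\lambda,\qquad\langle\sigma\rangle_T\lesssim\mathcal N^{p'}\lambda^{1-p'}.$$
Hence $[w]_p\lesssim\mathcal N^{2p}$, which completes Theorem A(2). ∎

### The C¹ case

Here constants may also depend on $\mathcal N$. For every $z$ we have $K(z,z)\approx1/|D(z)|$, by (4) and the mean value inequality. Cauchy–Schwarz and Cauchy's estimates give $c\le1/4$ with $\operatorname{Re}K\gtrsim1/|D(z)|$ on $D_c(z)\times D_c(z)$. So for bounded $f\ge0$ supported in $D_c(z)$,
$$\langle f\rangle_{D_c(z)}^p\,w(D_c(z))\lesssim\int f^pw.\tag{19}$$

Put $u(z)=\langle w\rangle_{D_c(z)}$. Testing (19) on truncations of $\sigma$ gives
$$u(z)\langle\sigma\rangle_{D_c(z)}^{p-1}\lesssim1.\tag{20}$$
Testing on the indicator of $D_c(z)\cap D_c(z')$ gives $u(z)\approx u(z')$ when $|z'-z|_z\le c/2$.

One can join $a$ to any $\zeta$ by $O\big(1+\log\frac{\Delta^2}{t\rho(\zeta)}\big)$ such steps, where $\Delta=\Delta(\zeta,a)\lesssim tX(\zeta)^{1/\gamma}$. To do so, move both points radially to the level $\rho=\min(1,\Delta)$, using (2). The segment between the resulting points needs boundedly many steps, by (5) and concavity of $\rho$. Hence there is $q$ such that, for every $\eta>0$,
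$$u(\zeta)\le C_\eta X(\zeta)^qu(a)\quad\text{if }\rho(\zeta)\ge\eta t/2.$$

Fix $k\geq3$ with $(k-1)p>q+2n$, and let $w_i=\min(w,i)$. Splitting a function according to whether $w\le i$ shows that $\|P\|_{p,w_i}\le\mathcal N+\|P\|_p$. This is finite by Section 5. By (12) and (17),
$$\|h\|_{L^p(w_i)}\le C\|(\rho/t+\omega(\rho))h\|_{L^p(w_i)}.$$
Choose $\eta$ with $C(\eta+\omega(\eta))\le\frac12$, absorb the region $\{\rho<\eta t\}$, and let $i\to\infty$. By (3), $X$ changes by a bounded factor on each $D_{1/2}(\zeta)$. So Fubini gives
$$w(T)\lesssim\int_{\rho\ge\eta t}X^{p-kp}w\lesssim\int_{\rho\ge\eta t/2}X^{p-kp}u\lesssim u(a)|D(a)|.$$
Thus $\langle w\rangle_T\lesssim\langle w\rangle_{D_c(a)}$. By duality the same holds for $\sigma$. Now (20) gives $[w]_p<\infty$, which completes Theorem A(1). ∎

## 7. Sharpness and the converse

Now $\Omega$ is any bounded convex domain, and $j$ is as in Theorem B. Let $\mathbb D$ be the unit disc and $\mathbb H$ the right half-plane.

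**Lemma 5.** *For every $r<1$ there are holomorphic maps $\iota:r\mathbb D^j\to\Omega$ and $\Pi:\Omega\to\mathbb D^j$ with $\Pi\circ\iota=\mathrm{id}$.*

*Proof.* We use affine rescaling, as in [F, Zi]. A *slice* is a nonempty set $e^{-1}(\Omega)$ with $e:\mathbb C^j\to\mathbb C^n$ complex affine. Let $\mathcal S$ consist of the Kuratowski limits of closures of slices that have nonempty interior. It is stable under invertible complex affine maps, and under limits with nonempty interior. By convexity, a compact subset of the interior of a limit eventually lies in the interiors of the approximating sets.

*Step 1: $\overline{\mathbb H}{}^j\in\mathcal S$.* For $j=1$, dilate a bounded slice about a boundary point with a unique supporting line.

For $j=2$, choose $\xi_k\in\partial\Omega$ and $v_k$ with $m(\xi_k,2v_k)>k^2m(\xi_k,v_k)$. The $v_k$ are bounded, since $c|v|-C\le m(\xi_k,v)\le C|v|$. So $t_k=m(\xi_k,2v_k)/k\to0$. Put
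$$\rho_k(x,y)=t_k^{-1}\rho((1-t_kx)\xi_k+yv_k).$$
These functions are concave, uniformly Lipschitz in $x$, and zero at the origin. By homogeneity of $\mu$, $\rho_k(s,y)\ge s-1/k$ for fixed $s>0$, $|y|<1$ and large $k$. So a subsequential limit $G$ of $\{\rho_k\ge0\}$ belongs to $\mathcal S$, contains $\{0\}\times\mathbb D$, and has $0\in\partial G$.

The closed convex set $Y=\{y:(0,y)\in G\}$ is not $\mathbb C$. Otherwise, approximate the vertices of a large triangle in $\{0\}\times\mathbb C$ by points where $\rho_k\ge0$. The Lipschitz bound and concavity would give $\min_{|y|\le2}\rho_k(0,y)\ge-o(1)$. But this minimum equals $-k$.

For $y\in Y^\circ$, consider the cone generated by the fibre $\{x:(x,y)\in G\}$. Given $y,y'\in Y^\circ$, write $y=\theta y'+(1-\theta)y''$ with $0<\theta<1$ and $y''\in Y$. Then $(x,y')\in G$ implies $(\theta x,y)\in G$. So this convex cone $\Gamma$ does not depend on $y$. It has interior, and $\Gamma\ne\mathbb C$ because $0\in\partial G$.

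As $\lambda\to\infty$, any limit of $\{(\lambda x,y):(x,y)\in G\}$ contains $\Gamma\times Y^\circ$ and lies in $\mathbb C\times Y$. Its interior points lie in approximating sets, hence in $\Gamma\times Y^\circ$. So the limit is $\overline\Gamma\times Y$. Dilating each factor as in the case $j=1$ finishes Step 1.

*Step 2.* Take slices converging to $\overline{\mathbb H}{}^j$. Their supporting hyperplanes near a relative interior point of a face converge to the hyperplane of that face. After complex affine changes tending to the identity, the slices therefore lie in $\mathbb H^j$. They still eventually contain any given compact subset of $\mathbb H^j$.

Let $e^{-1}(\Omega)$ be such a slice. The real affine subspace $e(\{\operatorname{Re}x_i=0\})$ misses $\Omega$. By Hahn–Banach, there is a complex affine $\Pi_i:\Omega\to\mathbb H$ with $\Pi_i\circ e=x_i$. Compose with Cayley transforms. ∎

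*Remark.* If $j=2$, the pullback under $\iota$ of the Kobayashi distance of $\Omega$ lies between those of $\mathbb D^2$ and $r\mathbb D^2$. The bidisc violates Gromov's four-point condition with every constant. Letting $r\to1$ shows that $\Omega$ is not Gromov hyperbolic.

**Proof of Theorem B.** Let $r=1-e^{-p}$. Apply Lemma 5 with radius $(1+r)/2$, and put $a=\iota(0)$ and $h=h_{a,3}$.

Let $z=\iota(\lambda)$ with all $|\lambda_i|=r$. Harnack's inequality and (2) give $D(z)\supset\frac14e^{-p}D(a)$. For $|g|\le1$, the mean value inequality and (4) give
$$|P(gh)(z)|\le|D(z)|^{-1/p}\|P\|_p\|h\|_p\le C_n\|P\|_p.$$
Hence $\int|K(z,\zeta)h(\zeta)|\,d\zeta\le C_n\|P\|_p$.

Expand $K(\iota(\lambda),\zeta)h(\zeta)=\sum_\alpha k_\alpha(\zeta)\lambda^\alpha$. The reproducing property gives
$$\int K(\iota(\lambda),\zeta)h(\zeta)\Pi(\zeta)^\alpha d\zeta=h(\iota(\lambda))\lambda^\alpha.$$
Comparing coefficients of $\lambda^\alpha$ gives $\int k_\alpha\Pi^\alpha=1$, so $\|k_\alpha\|_1\ge1$.

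Hardy's inequality states that $\sum|c_k|/(k+1)\le\pi\|\sum c_k\lambda^k\|_{H^1}$. Apply it in each of the $j$ variables and integrate in $\zeta$:
$$p^j\le\Big(\sum_{k\ge0}\frac{r^k}{k+1}\Big)^j\le\sum_\alpha\frac{r^{|\alpha|}\|k_\alpha\|_1}{\prod(\alpha_i+1)}\le\pi^jC_n\|P\|_p.$$

For the second assertion we follow Luque, Pérez and Rela [LPR]. The maximal operator $M$ of $\mathcal G$ satisfies $\|M\|_p\le Cp'$. Let $1<p<\min(q,2)$ and $0\neq f\in L^2$, and put
$$F=\sum_{k\ge0}(2Cp')^{-k}M^k\big(|f|+|\Omega|^{-1/p}\|f\|_p\big).$$
Then $F>|f|$, $\|F\|_p\le4\|f\|_p$ and $MF\le2Cp'F$. By Jensen's inequality, $w=F^{p-q}$ satisfies $[w]_{q,\mathcal G}\le(2Cp')^{q-p}$. By Hölder's inequality,
$$\|Pf\|_p\le\|Pf\|_{L^q(w)}\|F\|_p^{1-p/q}\le C'(p')^{\tau(q-1)}\|f\|_p,$$
with $C'$ independent of $p$. Since $\|P\|_p=\|P\|_{p'}\geq c_n(p')^j$, letting $p\to1$ gives $\tau(q-1)\ge j$. The dual estimate on $L^{q'}$ has exponent $\tau(q-1)$, and the same argument gives $\tau\ge j$. ∎

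**Proof of the Corollary.** Theorem A(2) and the boxes of Section 3 show that (a) implies (b) and (c). Theorem B shows that (b) implies (a). By Marcinkiewicz interpolation and duality, (c) gives $\|P\|_p=O(p)$ as $p\to\infty$, so (c) implies (a). The last assertion is Lemma 1. ∎

**Proof of Theorem A(3).** The upper exponent is optimal by Theorem B, applied to the boxes of Section 3.

The Bergman kernel of $\{|z_1|+|z_2|+|z_3|<1\}$ has zeros [BFS]. Exhaust this domain by an increasing sequence of smooth strongly convex domains. Their kernels converge locally uniformly (Ramadanov's theorem). By Hurwitz's theorem, one of them has $K(a,b)=0$ for some $a\ne b$.

On that domain, given $\lambda>1$, take small disjoint balls $U_a,U_b$ about $a,b$ with $|K|\le1/\lambda$ on $U_a\times U_b$. Let $w=1$ outside them. On each ball let $w$ be constant, with $w(U_a)=\lambda^p$ and $\sigma(U_b)=\lambda^{p'}$. The tent $\Omega$ gives $[w]_p\gtrsim\lambda^{2p}$.

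Let $\|f\|_{L^p(w)}=1$, and put $f_2=f1_{U_b}$ and $f_1=f-f_2$. Then $\|f_1\|_p\le1$ and $\|f_2\|_1\le\lambda$. The kernel $K$ is bounded when one variable stays in a compact set. So $\|Pf\|_p\lesssim\lambda$ and $\sup_{U_a}|Pf|\lesssim1$. Hence
$$\|P\|_{p,w}\lesssim\lambda\lesssim[w]_p^{1/(2p)},$$
while $[w]_p\to\infty$ as $\lambda\to\infty$. ∎

## 8. Proof of Theorem C

The defining function is a sum of squared moduli of holomorphic monomials, and its radial derivative is positive on the boundary. So the domain is pseudoconvex with smooth real-analytic boundary. Bounded domains of this kind have finite type [DF].

We test on monomials, a device used for weighted projections in [Ze]. By duality assume $p>2$. The monomials form an orthogonal basis of $A^2$. For a monomial $e$, rotation invariance therefore gives $P(|e|^{p-2}e)=\|e\|_p^p\|e\|_2^{-2}e$. Thus
$$\|P\|_p=\|P\|_{p'}\ge\frac{\|e\|_p\|e\|_{p'}}{\|e\|_2^2}.\tag{21}$$

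Take $e=z_1^kz_2$. Put $\epsilon=k^{-1/16}$ and $F=|z_2|^8+|z_2|^4|z_3|^2+|z_3|^8$. Integrating in $z_1$,
$$\|e\|_q^q=\frac{2\pi}{kq+2}\int_{F<1}|z_2|^q(1-F)^{kq/2+1}.$$
We have $F\le3/k$ on each of the polydiscs
$$\{|z_2|<\epsilon^2,\ |z_3|<\epsilon^4\},\qquad\{|z_2|<\epsilon^3,\ |z_3|<\epsilon^2\}.$$
Use the first for $q=p$ and the second for $q=p'$. For large $k$,
$$\|e\|_p\|e\|_{p'}\gtrsim k^{-1}\epsilon^{2+12/p}\epsilon^{3+10/p'}=k^{-2}\epsilon^{2/p-1}.$$

On the other hand, with $s=|z_2|^2$ and $t=|z_3|^2$,
$$\|e\|_2^2\lesssim\frac1k\int_0^1\!\!\int_0^1se^{-k(s^2t+t^4)}dt\,ds\lesssim\frac1k\int_0^1s\min\Big(\frac1{ks^2},k^{-1/4}\Big)ds\lesssim\frac{\log k}{k^2}.$$
By (21), $\|P\|_p\gtrsim k^{(1-2/p)/16}/\log k$, which tends to infinity with $k$. ∎
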